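# Necessary and sufficient conditions for the limit laws of Kaplan–Meier V- and U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Kaplan–Meier V-statistic $\theta(\widehat F_n)=\sum_{i,j}W_iW_jK(X_{[i:n]},X_{[j:n]})$ and the associated U-statistic obey the classical limit laws. The survival and censoring distributions are arbitrary. In the degenerate regime we give necessary and sufficient conditions, both for the weighted chi-square limit and for the rate $1/n$. In the non-degenerate regime we replace the weighted second moment assumed by Fernández and Rivera with a weak moment of order $4/3$. The resulting conditions are also necessary for non-negative kernels with a negligible diagonal. As an application, we find the null limit of the Cramér–von Mises V-statistic in the Koziol–Green model for every censoring intensity.

## 1 Introduction

Let $F$ be a distribution on $(0,\infty)$ and $K$ a symmetric measurable kernel. With complete data, $\iint K\,dF\,dF$ is estimated by a V- or U-statistic, and the assumptions behind the two classical limit laws are well understood. A normal limit at rate $\sqrt n$ needs only a square-integrable projection and a moment of order $4/3$ of the kernel (Koroljuk and Borovskich, 1994). The centred U-statistic converges at rate $n$ if and only if the kernel is square-integrable and its projection is constant (Giné and Zinn, 1994).

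Under right censoring we observe independent copies $Z_i=(X_i,\Delta_i)$ of $Z=(X,\Delta)$. Here $X$ is the minimum of a survival time with law $F$ and an independent censoring time with law $G$, and $\Delta=1$ if the survival time is observed. The Kaplan–Meier estimator $\widehat F_n=1-\widehat S_n$ gives the $i$-th order statistic the weight
$$W_i=\frac{\Delta_{[i:n]}}n\prod_{j<i}\Big(1+\frac{1-\Delta_{[j:n]}}{n-j}\Big),$$
where uncensored observations come first within ties. We study
$$\theta(\widehat F_n)=\iint K\,d\widehat F_n\,d\widehat F_n,\qquad \theta_U(\widehat F_n)=\frac{\sum_{i\ne j}W_iW_jK(X_{[i:n]},X_{[j:n]})}{\sum_{i\ne j}W_iW_j}.$$

Central limit theorems for single Kaplan–Meier integrals were proved by Gill (1983), Stute (1995) and Akritas (2000). Chen and Lo (1997) found necessary and sufficient conditions for rates of uniform convergence of $\widehat F_n$. Double integrals were treated by Gijbels and Veraverbeke (1991) on truncated ranges, by Bose and Sen (2002) on the whole line, and by Datta et al. (2010) through inverse probability weights.

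The closest work is Fernández and Rivera (2020), henceforth FR, whose conditions are the weakest we know of. They obtain a normal limit and a weighted chi-square limit from weighted second moments of $K$. Their conditions are sufficient, and they prove no converse.

We characterise the degenerate limit theorem exactly. Three things are required: a finite limiting variance, a weak law for the diagonal, and a negligible effect of the mass left beyond the last observation. We also weaken the assumptions of the non-degenerate theorem and prove a converse for large classes of kernels. In both regimes, tightness alone forces the limiting variance to be finite.

The division into interior and exterior regions and the use of double martingale integrals come from FR, and the martingale bounds from Gill. Our converses compare the statistic on contiguous samples. They borrow the link between regularity and differentiability from van der Vaart (1991), and random-sign alternatives from minimax testing (Ingster and Suslina, 2003).

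### 1.1 Notation

#### 1.1.1 A standard time scale

Let $H$ be the distribution function of $X$, $\tau$ its right endpoint, and $I_H=\{t:H(t-)<1\}$. The estimable parameter is $\theta=\iint_{I_H^2}K\,dF\,dF$, and we assume $F(I_H)>0$.

We remove ties by the usual randomised quantile transform (cf. Stute and Wang, 1993). If $X_i$ is not an atom of $H$, put $H_i=H(X_i)$. If $X_i=x$ is an atom, split $(H(x-),H(x))$ into a left part of length $\mathbb P(X=x,\Delta=1)$ and a right part. Draw $H_i$ uniformly from the left part if $\Delta_i=1$, and from the right part otherwise.

Then $X_i^*=-\log(1-H_i)$ is standard exponential, $X_i=\chi(X_i^*)$ for a non-decreasing map $\chi$, and the weights are unchanged. The pair $(X^*,\Delta)$ is a censored observation with survival hazard $p(x)=\mathbb P(\Delta=1\mid X^*=x)$ and censoring hazard $q=1-p$. The map $\chi$ carries the new Kaplan–Meier estimator to the old one. By consistency, it carries the new survival law $F^*$ to the restriction of $F$ to $I_H$. Replacing $K$ by $K(\chi(\cdot),\chi(\cdot))$ therefore changes neither the statistics nor $\theta$.

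We work on this scale from now on and drop the stars. Thus
$$S(t)=e^{-\int_0^tp},\qquad \bar G(t)=e^{-\int_0^tq},\qquad 1-H(t)=e^{-t},\qquad dF=Sp\,dx,$$
and $F$ may have mass less than one. The censoring proportion in the tail is
$$\bar q(t)=\mathbb P(\Delta=0\mid X>t)=\int_t^\infty e^{t-x}q(x)\,dx.$$

#### 1.1.2 Counting processes and operators

Let $\tau_n=\max_iX_i$ and $Y(x)=\#\{i:X_i\ge x\}$. Let $N$ and $N^c$ count uncensored and censored observations. The orthogonal martingales $M=N-\int Yp\,dx$ and $M^c=N^c-\int Yq\,dx$ are sums of individual martingales $M_i$ and $M_i^c$. For $x\le\tau_n$ define
$$\rho(x)=\frac{\widehat S_n(x)}{S(x)},\qquad w(x)=\frac{n\widehat S_n(x-)}{Y(x)}=\prod_{X_j<x,\ \Delta_j=0}\Big(1+\frac1{Y(X_j+)}\Big),\qquad \omega=w\bar G,$$
and put $\omega=0$ after $\tau_n$. Then $n\,d\widehat F_n=\omega\,dN/\bar G$.

We write $P$ for the law of $Z$, $Pf=\mathbb Ef(Z)$, $Fg=\int g\,dF$ and $\mathbb G_nf=n^{-1/2}\sum_if(Z_i)$. In an integral over $x$, a function of $Z$ is evaluated at $(x,1)$. Let $d\nu=dF/\bar G$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$ or $L^2(\nu\otimes\nu)$. Define
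$$Tg(t)=\int_t^\infty g\,dF,\qquad Ag=g-\frac{Tg}{S},\qquad \zeta_h(Z_i)=\int\frac h{\bar G}\,dM_i .$$
Here $A$ is the forward operator of Ritov and Wellner (1988) and Efron and Johnstone (1990). The map $h\mapsto\zeta_h$ is an isometry of $L^2(\nu)$ into the centred functions in $L^2(P)$.

#### 1.1.3 Weak moments

We write $[u]=\max(-1,\min(u,1))$. A random variable $\xi$ belongs to $\mathcal W_r$ if $u^r\mathbb P(|\xi|>u)\to0$ as $u\to\infty$. We use the following standard consequences of $\xi\in\mathcal W_r$.

- If $r<1$, a sum of $n$ independent copies of $|\xi|$ is $o_p(n^{1/r})$.
- If $r<2$, then $\mathbb E\min(\xi^2,u^2)=o(u^{2-r})$.
- If $r>1$, then $\mathbb E(|\xi|;B)=o(\mathbb P(B)^{1-1/r})$ uniformly as $\mathbb P(B)\to0$.

Since $n\mathbb P(|\xi|>n^{3/2})\le e^{-C}+n^{-1/2}\mathbb E(|\xi|;X\le\log n+C)$ for every $C$, we also have
$$\mathbb E(|\xi|;X\le t)=o(e^{t/2})\quad\Longrightarrow\quad\xi\in\mathcal W_{2/3}.\tag{1.1}$$
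Limits of random variables are in probability unless marked $\mathcal D$.

## 2 Main Results

Our standing assumption is
$$\iint|K|\,dF\,dF<\infty,\qquad\int|K(x,x)|^{1/2}dF(x)<\infty.\tag{2.1}$$
It does not involve $G$, and for complete data it is the usual condition for the strong law. Put
$$\psi_t(x)=\int_t^\infty K(x,y)\,dF(y),\qquad\phi=\psi_0,\qquad b(t)=\iint_{(t,\infty)^2}K\,dF\,dF.$$
As in FR, $\theta(\widehat F_n)-\theta=2\alpha+\beta$, where
$$\alpha=\int\phi\,d(\widehat F_n-F),\qquad\beta=\iint K\,d(\widehat F_n-F)\,d(\widehat F_n-F).$$

Let $K'$ be obtained by applying $A$ to both arguments of $K$, and set $\sigma=\|A\phi\|$. Define
$$\widetilde K(Z_1,Z_2)=\frac{\Delta_1\Delta_2K(X_1,X_2)}{\bar G(X_1)\bar G(X_2)},\qquad\Phi(z)=\mathbb E|\widetilde K(z,Z)|,\qquad U=U(Z)=\frac{\Delta K'(X,X)}{\bar G(X)^2}.$$
When $\|K'\|<\infty$, let $\lambda_j$ be the eigenvalues of $K'$ on $L^2(\nu)$. With independent standard normal $\xi_j$, put
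$$\Psi=\sum_j\lambda_j(\xi_j^2-1),\qquad\Psi_n=\frac1n\sum_{i\ne j}\iint\frac{K'(x,y)}{\bar G(x)\bar G(y)}\,dM_i(x)\,dM_j(y).$$

The exterior region is governed by a deterministic functional. It plays the role of the truncated mean and variance in the classical criterion for the weak law. Given $s\ge0$ and $t>0$, let $r$ solve the Lipschitz integral equation
$$r(x)=\frac{s\,b(t)}{S(t)}+\int_x^t\Big[\frac{2s\psi_t(u)-r(u)}{\bar G(u)}\Big]\bar G(u)p(u)\,du,\qquad0\le x\le t,\tag{2.2}$$
where the brackets denote clipping to the range $-1$ to $1$. Set
$$a(Z)=\Delta\mathbf 1_{\{X\le t\}}\frac{2s\psi_t(X)-r(X)}{\bar G(X)},\qquad r_0=r(0)-2sT\phi(t),\qquad\kappa_s(t)=e^t\big(|r_0|+P[a]^2\big).\tag{2.3}$$

**Condition 2.1** (scaling factor $\sqrt n$).

- (i) $\sigma<\infty$.
- (ii) $e^{t/2}T\phi(t)\to0$ as $t\to\infty$.
- (iii) $\widetilde K(Z_1,Z_2)\in\mathcal W_{4/3}$.

**Condition 2.2** (scaling factor $n$, with constant $c\in\mathbb R$).

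- (i) $\|K'\|<\infty$.
- (ii) $U\in\mathcal W_1$, and $\mathbb E(U;|U|\le u)\to c$ as $u\to\infty$.
- (iii) $\min\{\bar q(t),\kappa_1(t)\}\to0$ as $t\to\infty$.

### 2.1 Results for Kaplan–Meier V-statistics

**Theorem 2.3** (non-degenerate case).

(a) If $\sqrt n\,\theta(\widehat F_n)-c_n$ is tight for some constants $c_n$, then $\sigma<\infty$.

For (b) and (c), suppose that $\widetilde K(Z,Z)\in\mathcal W_{2/3}$.

(b) Condition 2.1 implies $\sqrt n\beta\to0$ and
$$\sqrt n\big(\theta(\widehat F_n)-\theta\big)\overset{\mathcal D}\to N(0,4\sigma^2).\tag{2.4}$$

(c) Conversely, (2.4) implies Condition 2.1 if $K\ge0$, or if $\Phi(Z)\in\mathcal W_2$, or if Condition 2.1(iii) holds.

By Lemma 6.1, the hypothesis on $\widetilde K(Z,Z)$ says precisely that $\sqrt n\sum_iW_i^2|K(X_{[i:n]},X_{[i:n]})|\to0$.

**Theorem 2.4** (degenerate case).

(a) If $n\beta-c_n$ is tight for some constants $c_n$, then $\|K'\|<\infty$.

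(b) The following are equivalent:

1. Condition 2.2 holds.
2. $\|K'\|<\infty$ and $n\beta=c+\Psi_n+o_p(1)$.
3. $\|K'\|<\infty$ and $n\beta\overset{\mathcal D}\to c+\Psi$.

(c) The sequence $n\beta$ is tight if and only if all of the following hold:

- $\|K'\|<\infty$;
- $u\mathbb P(|U|>u)$ and $\mathbb E(U;|U|\le u)$ are bounded in $u$;
- $\min\{\bar q(t),\kappa_s(t)\}\to0$ as $(s,t)\to(0,\infty)$.

The possible forms of degeneracy can be identified as well.

**Corollary 2.5.** We have $\|K'\|<\infty$ and $n(\theta(\widehat F_n)-\theta)\overset{\mathcal D}\to c+\Psi$ if and only if Condition 2.2 holds together with one of the following:

- $\phi=0$, $F$-a.e.;
- $\phi$ is constant $F$-a.e., and $\bar q(t)\to0$.

For positive semidefinite kernels, which are the ones used in testing, the criterion is simple.

**Corollary 2.6.** Let $K(x,y)=\langle g(x),g(y)\rangle$, where $g$ is a measurable map into a separable Hilbert space, and put $c=\int K'(x,x)\,d\nu(x)$. Then $n\beta$ is tight if and only if $c<\infty$ and $b(t)=O(1-H(t))$. In that case, $n\beta\overset{\mathcal D}\to c+\Psi$ if and only if $b(t)=o(1-H(t))$.

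### 2.2 Kaplan–Meier U-statistics

Let $F_\infty$ be the total mass of $F$ and $\theta_0=\theta/F_\infty^2$. Put $K^\circ(x,y)=(K(x,y)-\theta_0)\mathbf 1_{\{x\ne y\}}$. There are no ties on the standard scale, so
$$\big(\theta_U(\widehat F_n)-\theta_0\big)\sum_{i\ne j}W_iW_j=\iint K^\circ\,d\widehat F_n\,d\widehat F_n.$$
Bose and Sen (1999) proved that $\sum_{i\ne j}W_iW_j\to F_\infty^2$. Slutsky's lemma now gives the following result, with no assumption on $K(x,x)$.

**Corollary 2.7.** Compute all quantities from $K^\circ$.

(a) Condition 2.1 implies $F_\infty^2\sqrt n(\theta_U(\widehat F_n)-\theta_0)\overset{\mathcal D}\to N(0,4\sigma^2)$. The converse holds if $\Phi(Z)\in\mathcal W_2$.

(b) We have $\|K'\|<\infty$ and $F_\infty^2\,n(\theta_U(\widehat F_n)-\theta_0)\overset{\mathcal D}\to c+\Psi$ if and only if $\phi=0$ $F$-a.e. and Condition 2.2 holds.

### 2.3 Analysis of the conditions and comparison with related work

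The change of scale preserves the limits found by FR. Restore the stars for a moment. On the interval that replaces an atom $x$ of $F$, we have $\bar G^*=1-G(x-)$ and $A^*(g\circ\chi)=(S(x)/S^*)Ag(x)$. The integral of $(S(x)/S^*)^2\,d\nu$ over this interval is $S(x)F(\{x\})/(1-H(x-))$, which is the weight used by FR. Hence $\sigma$, the $\lambda_j$ and $\int K'(x,x)\,d\nu$ agree with theirs.

On the standard scale, the non-degenerate conditions of FR give
$$\iint\frac{K(x,y)^2}{\bar G(x)}\,dF\,dF<\infty,\qquad\int\sqrt{S(x)/\bar G(x)}\,|K'(x,x)|\,dF(x)<\infty.$$
The first yields $\|\phi\|<\infty$, and hence Condition 2.1(i)–(ii) by (6.1) below. By symmetry and Jensen's inequality it also yields $\mathbb E|\widetilde K(Z_1,Z_2)|^{4/3}<\infty$. The second yields $\mathbb E(|U|;X\le t)=o(e^{t/2})$. Then (1.1) and Lemma 7.4 give $\widetilde K(Z,Z)\in\mathcal W_{2/3}$, so (2.1) holds too.

The degenerate conditions of FR are $\|K\|<\infty$ and $\mathbb E|U|<\infty$. They imply (2.1) in the same way. By (6.1), they also imply Condition 2.2(i)–(ii) and
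$$e^t\Big(|b(t)|+\int_0^t(A\psi_t)^2d\nu\Big)\to0.\tag{2.5}$$
Given (i) and (ii), Section 7 shows that (2.5) suffices for the limit theorem. It is therefore a convenient test for (iii). Thus our theorems contain both limit theorems of FR.

**Example 2.8.** On the original scale, take $S(x)=e^{-x}$, $1-G=S^\gamma$ with $0\le\gamma<1$, and $K(x,y)=e^{\mu\min(x,y)}$ with $0<\mu<2$. FR require $\mu<1-\gamma/2$. Direct integration verifies the hypotheses of Theorem 2.3(b) for $\mu<3/2-\gamma/2$. This range is exact: $A\phi(x)=-\mu e^{(\mu-1)x}/(2-\mu)$, so $\sigma=\infty$ outside it, and Theorem 2.3(a) applies.

For the degenerate case, take $p=1/2$ and $K=g\otimes g$ with $g(x)=(1+x)^{-1/2}$ on the standard scale. Then $\|K\|=\infty$. However, $Ag(x)=O(x^{-3/2})$ and $e^tb(t)=O(1/t)$, so Corollary 2.6 applies.

## 3 Applications

**Example 3.1** (Cramér–von Mises statistic). Let $F$ be continuous and $1-G=S^\gamma$ with $\gamma\ge0$, as in Koziol and Green (1976). Then $p=1/(1+\gamma)$. Take
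$$K(x,y)=\int_0^1\big(\mathbf 1_{\{F(x)\le u\}}-u\big)\big(\mathbf 1_{\{F(y)\le u\}}-u\big)\,du.$$
Here $\phi=0$ and $b(t)\sim e^{-2pt}/3$. Also $c=1/(3(2-\gamma))$ for $\gamma<2$, and $c=\infty$ otherwise.

FR proved that $n\theta(\widehat F_n)\overset{\mathcal D}\to c+\Psi$ for $\gamma<1$. Their simulations suggested divergence at $\gamma=1.5$ and were inconclusive at $\gamma=1$. By Corollary 2.6, that limit holds exactly when $\gamma<1$, and tightness holds exactly when $\gamma\le1$. In particular, finiteness of the limiting mean and variance is not sufficient.

To describe the remaining cases, let $\epsilon_j$ be independent Bernoulli$(p)$ variables and put
$$\eta=\lim_{m\to\infty}m^p\prod_{j\le m}(1-\epsilon_j/j).$$
Let $B$ be a Brownian motion independent of $\eta$. Appendix A shows that
$$n\theta(\widehat F_n)\overset{\mathcal D}\to\int_0^1\Big((1-u)B\big(\tfrac12(1-u)^{-2}-\tfrac12\big)+\eta u\Big)^2du\qquad(\gamma=1),\tag{3.1}$$
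$$n^{2/(1+\gamma)}\theta(\widehat F_n)\overset{\mathcal D}\to\eta^2/3\qquad(\gamma>1).\tag{3.2}$$

**Example 3.2** (maximum mean discrepancy). On the original scale, let $K(x,y)=e^{-|x-y|}$, $S(x)=e^{-x}$ and $1-G=S^\gamma$. The squared discrepancy is $\beta$. FR computed $K'(x,y)=\frac12(1-|x-y|)e^{-|x-y|}$ and found the limit of $n\beta$ for $\gamma<1$. For $\gamma\ge1$ we have $\|K'\|=\infty$, so by Theorem 2.4(a) no centring makes $n\beta$ tight.

## 4 Conclusions and Final Remarks

Under (2.1), the degenerate limit theorem is completely characterised. The non-degenerate theorem is not. Its converse assumes a negligible diagonal and, for signed kernels, one of the side conditions in Theorem 2.3(c).

Some side condition is needed even without censoring. Let $K=g\otimes g$, where $g(X)$ is symmetric and $\mathbb P(|g(X)|>u)\sim u^{-4/3}/\log\log u$. The weak law gives $\sqrt n\,\theta(\widehat F_n)\to0$, yet $g(X_1)g(X_2)\notin\mathcal W_{4/3}$. We leave open an exact non-degenerate criterion for all signed kernels, as well as kernels of higher order.

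## 5 Proofs I: Road Map

For an absolutely continuous function $r$ and $t\le\tau_n$, integration by parts gives
$$\int_0^tg\,d\widehat F_n+\widehat S_n(t)r(t)=r(0)+\frac1n\int_0^t\frac\omega{\bar G}\big\{(g-r)\,dN+Y\,dr\big\}.\tag{5.1}$$
For $g\in L^1(F)$, choose $r=Tg/S$, so that $dr=-Ag\,p\,dx$. We obtain
$$\int_0^tg\,d\widehat F_n-Fg=\mathcal M_tg-\rho(t)Tg(t),\qquad\mathcal M_tg=\frac1n\int_0^t\omega\frac{Ag}{\bar G}\,dM.\tag{5.2}$$

Let $\widehat\theta_t$ and $\beta_t$ denote $\theta(\widehat F_n)$ and $\beta$ with $\widehat F_n$ restricted to $(0,t]$. Applying (5.2) in both variables gives
$$n\beta_t=Q_n(t)+D_n(t)-\rho(t)L_n(t),\tag{5.3}$$
where
$$Q_n(t)=\frac2n\int_0^t\!\int_{(0,y)}\frac{\omega(x)\omega(y)K'(x,y)}{\bar G(x)\bar G(y)}\,dM(x)\,dM(y),$$
$$D_n(t)=\frac1n\sum_{X_i\le t}\omega(X_i)^2U(Z_i),\qquad L_n(t)=n\big(2\mathcal M_t\psi_t-\rho(t)b(t)\big).$$
By (5.2), $L_n(t)/n=2\int_0^t\psi_t\,d\widehat F_n+\rho(t)b(t)-2T\phi(t)$. Hence (5.1), with $g=2s\psi_t$ and $r$ from (2.2), gives
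$$sL_n(t)=nr_0+\int\omega[a]\,dM+\sum_i\omega(X_i)\big(a-[a]\big)(Z_i).\tag{5.4}$$

Section 7 estimates the three terms of (5.3) and proves sufficiency. Section 8 shows that tightness forces finite variance, and that convergence to the classical limit forces the remainder to vanish. Section 9 shows that $D_n$ and $\rho L_n$ cannot cancel each other. Section 10 proves the non-degenerate converse.

## 6 Proofs II: Preliminary Results

Hardy's inequality states that $g\mapsto Tg/S$ has norm at most $2$ on $L^2(F)$. Since $\bar G$ is non-increasing, the same bound holds on $L^2(\nu)$. Together with the Cauchy–Schwarz inequality, this gives
$$\|Ag\|\le3\|g\|,\qquad|Tg(t)|\le e^{-t/2}\|g\mathbf 1_{(t,\infty)}\|.\tag{6.1}$$

**Lemma 6.1.**

(a) $|\tau_n-\log n|=O_p(1)$. The suprema over $(0,\tau_n]$ of $\rho$, $\omega$, $1/\omega$, $Ye^x/n$ and $ne^{-x}/Y$ are $O_p(1)$.

(b) If $ne^{-t_n}\to\infty$, then $\rho\to1$ and $\omega\to1$ uniformly on $(0,t_n]$.

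(c) Let $h_n$ be deterministic, possibly Hilbert-valued, and let $u_n$ be predictable with $\sup|u_n|=O_p(1)$. Then
$$\sup_t\Big|\int_0^tu_nh_n\,dM\Big|=O_p(1)\sqrt{n\,\mathbb E(\Delta|h_n(X)|^2)}.$$
The same holds with $o_p(1)$ in both places, and with $M^c,1-\Delta$ in place of $M,\Delta$.

*Proof.* The bound on $\tau_n$ is elementary. The bounds on $\rho$ and $Y$ are those of Gill (1980, 1983). They bound $\omega(x)=\rho(x-)ne^{-x}/Y(x)$. The process $1/\omega$ is the analogue of $\rho(x-)$ for the censoring law, so it is bounded in the same way.

For (b), $Y(x+)e^x/n$ is a martingale with variance at most $e^x/n$. Also $\rho-1=-\int\rho(x-)\,dM/Y$ has predictable variation $O_p(e^{t_n}/n)$ at $t_n\wedge\tau_n$. Both (b) and (c) now follow from Lenglart's inequality. ∎

The next lemma transfers information from $\tau_n$ to deterministic times.

**Lemma 6.2.** Let $R_n$ and $R_n'$ be adapted processes, stopped at $\tau_n$. Suppose that $R_n(t)+R_n'(t)$ is a fixed functional of the measure $\widehat F_n|_{(0,t]}$, and that $R_n'(\tau_n)-R_n'(t)\to0$ as $n,t\to\infty$. Let $t_k\to\infty$ with $\bar q(t_k)\ge\varepsilon>0$, and let $0<s_k\le1$. Assume that $s_kR_{n_k}(\tau_{n_k})\to0$ for every sequence $n_k\to\infty$. Then:

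(a) $s_kR_{n_k}(t_k)\to0$ whenever $n_k\to\infty$ and $n_k=O(e^{t_k})$.

(b) If the integers $C_k$ tend to infinity slowly enough, then $C_ks_kR_{n_k}(t_k)\to0$ whenever $e^{t_k}\le n_k\le4C_ke^{t_k}$.

*Proof.* Let $E_k$ be the event that no uncensored observation exceeds $t_k$. On $E_k$ the restrictions of $\widehat F_n$ to $(0,t_k]$ and $(0,\tau_n]$ agree. Hence $s_kR_{n_k}(t_k)\mathbf 1_{E_k}\to0$.

Given the history up to $t_k$, the event $E_k$ has probability $\bar q(t_k)^{Y(t_k+)}$. Therefore
$$\mathbb P\big(s_k|R_{n_k}(t_k)|>u\big)\le\mathbb P\big(Y(t_k+)>y\big)+\varepsilon^{-y}\,\mathbb P\big(s_k|R_{n_k}(t_k)|>u,\ E_k\big).$$
Since $Y(t_k+)$ is tight, (a) follows.

By (a), for each fixed $C$, the maximum of $\mathbb E\min(1,Cs_k|R_n(t_k)|)$ over $e^{t_k}\le n\le4Ce^{t_k}$ tends to zero. A diagonal argument gives (b). ∎

**Lemma 6.3.** Let $g\in L^1(F)$ be real or Hilbert-valued, with $\|Ag\|<\infty$. Put $v(t)=e^{t/2}|Tg(t)|$ and $\bar v(t)=1+\sup_{x\le t}v(x)$. If $v(t)\not\to0$, there are $t_k\to\infty$ and $\varepsilon>0$ with $\bar q(t_k)\ge\varepsilon$ and $v(t_k)\ge\varepsilon\bar v(t_k)$.

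*Proof.* The function $f=e^{t/2}Tg$ satisfies $f'=(q-\frac12)f-e^{t/2}Sp\,Ag$. The last term is square-integrable for Lebesgue measure, because $\|Ag\|<\infty$. Hence
$$v(t+1)\le\exp\Big(\int_t^{t+1}q-\frac12\Big)v(t)+o(1).$$
If $v$ is bounded, choose $t_k$ with $v(t_k+1)\to\limsup v$. Otherwise let $t_k+1$ be record times of $v$. In both cases $v(t_k+1)/\bar v(t_k)$ is bounded away from zero, and $v(t_k)\le(1+o(1))v(t_k+1)$.

The display then gives $\liminf\int_{t_k}^{t_k+1}q\ge\frac12$ and $v(t_k)\ge e^{-1/2}v(t_k+1)-o(1)$. Finally, $\bar q(t)\ge e^{-1}\int_t^{t+1}q$. ∎

## 7 Proofs III: Interior and Exterior Regions

### 7.1 The off-diagonal term

**Lemma 7.1.**

(a) If $\|h\|<\infty$, then $n^{-1/2}\int\omega h\bar G^{-1}dM=\mathbb G_n\zeta_h+o_p(1)$.

(b) $\sup_t|Q_n(t)|=O_p(\|K'\|)$, uniformly in $K'$.

(c) If $\|K'\|<\infty$, then $Q_n(\tau_n)=\Psi_n+o_p(1)$, and $Q_n(\tau_n)-Q_n(t)\to0$ as $n,t\to\infty$. Moreover, jointly with $\mathbb G_nf$ for finitely many centred $f\in L^2(P)$,
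$$\Psi_n\overset{\mathcal D}\to\Psi=\sum_j\lambda_j\big((\mathbb G\zeta_{h_j})^2-1\big).$$
Here $\mathbb G$ is the isonormal process on $L^2(P)$, and the $h_j$ are orthonormal eigenfunctions of $K'$.

*Proof.* For (a), split $h$ at a large fixed time and apply Lemma 6.1(b)–(c).

For (b), replace $\omega$ by the predictable process $\omega\mathbf 1\{\omega\le C,\ Y\le Cne^{-x}\}$. For large $C$ this changes nothing outside an event of small probability. The inner integral in $Q_n$ is predictable in $y$. Doob's inequality and two applications of the martingale isometry bound the second moment of the modified supremum by $16C^6\|K'\|^2$.

For (c), the increment after $t$ is controlled by applying (b) to $K'\mathbf 1_{\{\max(x,y)>t\}}$. If $K'=h\otimes h$, then
$$Q_n(\tau_n)=\Big(\frac1{\sqrt n}\int\frac{\omega h}{\bar G}dM\Big)^2-\frac1n\int\frac{\omega^2h^2}{\bar G^2}dN,\qquad\Psi_n=(\mathbb G_n\zeta_h)^2-\frac1n\sum_i\zeta_h(Z_i)^2.$$
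By (a), Lemma 6.1 and the law of large numbers, both equal $(\mathbb G_n\zeta_h)^2-\|h\|^2+o_p(1)$. For general $K'$, truncate the spectral expansion and use (b) together with $\mathbb E\Psi_n^2\le2\|K'\|^2$. ∎

### 7.2 The diagonal term

**Lemma 7.2.** Let $\ell$ be a bounded function of $Z$ that vanishes when $\Delta=0$, and put $y(x)=\mathbb E(\ell\mid X>x)$. Then
$$\ell(Z_i)=P\ell+\int(\ell-y)\,dM_i-\int y\,dM_i^c,\tag{7.1}$$
$$\sum_i\omega(X_i)^2\ell(Z_i)=nP\ell+\int\omega^2(\ell-y)\,dM+\int\omega^2y\,dM^c+\int\omega^2y\vartheta\,dN^c,\tag{7.2}$$
where $|\vartheta|\le2/Y$. The part of the last integral over $(0,t]$ is $O_p(\sqrt{e^tP\ell^2})$, uniformly in $t$ and $\ell$.

Consequently, $D_n(\tau_n)-\mathbb E(U;|U|\le n)$ is $O_p(1)$ if $u\mathbb P(|U|>u)$ is bounded, and is $o_p(1)$ if $U\in\mathcal W_1$.

*Proof.* We have $y'=y-p\ell$ and $y(0)=P\ell$, which gives (7.1). In particular,
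$$\mathbb E\big(\Delta(\ell-y)^2\big)+\mathbb E\big((1-\Delta)y^2\big)=\operatorname{Var}\ell.\tag{7.3}$$

The process $\omega^2Y$ starts at $n$ and vanishes after $\tau_n$. Between observations its derivative is $-2q\omega^2Y$. It jumps by $-\omega^2$ at an uncensored observation and by $(1+\vartheta)\omega^2$ at a censored one. Here $\vartheta=1/(Y-1)$ if $Y\ge2$, and $\vartheta=-2$ if $Y=1$. Thus
$$d(y\omega^2Y)=\omega^2\{-\ell Yp\,dx-y\,dM+y\,dM^c+y\vartheta\,dN^c\}.$$
Integrating gives (7.2). The bound on the last term follows from (7.3), since
$$\mathbb E\int_0^t|y|\,\frac{dN^c}Y\le\int_0^t|y|q\,dx\le\sqrt{e^tP\ell^2}.$$

For the last assertion take $\ell=[U/n]$. In the two cases, $nP\ell^2$ and $nP\ell-\mathbb E(U;|U|\le n)$ are $O(1)$ and $o(1)$, respectively. Likewise, $n^{-1}\sum_i|U(Z_i)|\mathbf 1\{|U(Z_i)|>n\}$ is $O_p(1)$ and $o_p(1)$. Now apply (7.2), (7.3) and Lemma 6.1. ∎

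### 7.3 The exterior term

Put $\kappa_s^*(t)=e^t\big(s|b(t)|+s^2\int_0^t(A\psi_t)^2d\nu\big)$.

**Lemma 7.3.** Let $s_n>0$, and allow the kernel to depend on $n$. Suppose that, for every $C$,
$$\sup_{|t-\log n|\le C}\min\{\bar q(t),\kappa_{s_n}(t),\kappa^*_{s_n}(t)\}\to0.$$
Then $s_n\rho(\tau_n)L_n(\tau_n)\to0$.

*Proof.* We have $\rho(\tau_n)=O_p(1)$, and $\rho(\tau_n)=0$ if the last observation is uncensored. Let $I=\{t:|t-\log n|\le C\}$. The process $L_n$ agrees with a predictable process except at uncensored times. Compensating $N^c$ therefore gives
$$\mathbb P\big(\Delta_{[n:n]}=0,\ \tau_n\in I,\ s_n|L_n(\tau_n)|>u\big)=\int_Iq(t)\,\mathbb P\big(Y(t)=1,\ s_n|L_n(t)|>u\big)\,dt.$$
On $\{\bar q>\varepsilon\}$ the integrand tends to zero uniformly. This follows from Lemma 6.1, applied to (5.4) when $\kappa_{s_n}$ is small, and to the definition of $L_n$ when $\kappa^*_{s_n}$ is small.

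If $t_0$ is the first point of $I$ with $\bar q(t_0)\le\varepsilon$, the rest of the integral is at most $\int_{t_0}^{t_0+2C}q\le e^{2C}\varepsilon$. Let $\varepsilon\to0$ and then $C\to\infty$. ∎

**Lemma 7.4.** For any kernels $K_n$, the corresponding statistics satisfy $n\beta=D_n(\tau_n)+O_p(\|K_n\|)$.

Let $\bar\psi,\bar b$ be the functions $\psi,b$ of the kernel $|K|$, and put
$$V(Z)=\frac\Delta{\bar G(X)^2}\Big(\frac{2\bar\psi_X(X)}{S(X)}+\frac{\bar b(X)}{S(X)^2}\Big).$$
Then $|U-\widetilde K(Z,Z)|\le V$ and
$$\mathbb E(V;X\le t)\le\bar b(0)+2\int_0^te^x\bar b(x)\,dx.\tag{7.4}$$
In particular, Condition 2.1(iii) implies $V\in\mathcal W_{2/3}$. If $|K_n|\le|K|$ and $K_n$ vanishes outside $(0,t_n]^2$, where $t_n\le\infty$, then
$$|D_n(\tau_n)|\le O_p(n^{-1})\sum_{X_i\le t_n}\big(|\widetilde K(Z_i,Z_i)|+V(Z_i)\big).\tag{7.5}$$

*Proof.* By (6.1), every kernel satisfies $\|K'\|\le9\|K\|$, $|b(t)|\le e^{-t}\|K\|$ and $\|A\psi_t\|\le3e^{-t/2}\|K\|$. The first claim follows from Lemma 7.1(b), and from Lemma 7.3 with arbitrary $s_n$ such that $s_n\|K_n\|\to0$.

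The identity $K'(x,x)=K(x,x)-2\psi_x(x)/S(x)+b(x)/S(x)^2$ gives the bound on $U$ and (7.5). Since $d\bar b=-2\bar\psi_x(x)\,dF$,
$$\mathbb E(V;X\le t)=\int_0^te^x(-d\bar b+\bar bp\,dx),$$
and integration by parts gives (7.4). Under Condition 2.1(iii), $\bar b(t)=\mathbb E(|\widetilde K|;X_1>t,X_2>t)=o(e^{-t/2})$, so (1.1) applies. ∎

### 7.4 Sufficiency

**Proof of the direct parts of Theorem 2.4.** Insert Lemmas 7.1–7.3 in (5.3) at $t=\tau_n$. Taking $s_n=1$ proves $1\Rightarrow2\Rightarrow3$ in (b). Taking an arbitrary $s_n\to0$ proves sufficiency in (c). ∎

**Proof of Theorem 2.3(b).** Let $K_n^{(2)}$ equal $K$ where $x\ne y$ and $|K(x,y)|>n^{3/2}\bar G(x)\bar G(y)$, and equal zero elsewhere. Put $K_n^{(1)}=K-K_n^{(2)}$. Condition 2.1(iii) gives
$$\|K_n^{(1)}\|^2=o(n),\qquad\iint|K_n^{(2)}|\,dF\,dF=o(n^{-1/2}).$$

We have $\widehat F_n\le O_p(1)\,n^{-1}\sum_i\Delta_i\delta_{X_i}/\bar G(X_i)$, and each term $\Delta_i\delta_{X_i}/\bar G(X_i)$ has mean measure $F$. So $K_n^{(2)}$ contributes $o_p(n^{-1/2})$ to $\beta$. The same is true of $K_n^{(1)}$ by Lemma 7.4, because the sum in (7.5) is $o_p(n^{3/2})$.

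Thus $\sqrt n\beta\to0$, and this used neither (i) nor (ii). Finally,
$$\sqrt n\alpha=\sqrt n\mathcal M_{\tau_n}\phi-\sqrt n\rho(\tau_n)T\phi(\tau_n).\tag{7.6}$$
By (i) the first term is $\mathbb G_n\zeta_{A\phi}+o_p(1)$, and by (ii) the second is $o_p(1)$. ∎

## 8 Proofs IV: Perturbing the Sample

Let $\mathcal E$ be the space of bounded functions $f$ of $Z$ with $Pf=0$ that vanish for large $X$. Take $f\in\mathcal E$, or $f=\zeta_h$ with $h$ bounded and of bounded support. Put $u_f(x)=f(x,1)-\mathbb E(f\mid X>x)$, and define
$$\dot F_fg=\int u_f\,Ag\,dF=\int g(x)\Big(u_f(x)-\int_0^xu_fp\Big)dF(x),\qquad\mathcal B(f,f')=\iint K\,d\dot F_f\,d\dot F_{f'}.$$
The signed measure $\dot F_f$ has a bounded $F$-density. Direct calculation gives $P(f\zeta_h)=\int u_fh\,dF$ and $u_{\zeta_h}=h/\bar G$. Hence
$$\dot F_{\zeta_h}\phi=\int hA\phi\,d\nu,\qquad\mathcal B(\zeta_h,\zeta_{h'})=\iint K'(x,y)h(x)h'(y)\,d\nu\,d\nu.\tag{8.1}$$

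Each such $\zeta_h$ can be approximated from $\mathcal E$. It equals a constant $c_h$ for large $X$. Let $f_k$ equal $\zeta_h$ on $\{X\le k\}$, equal $c_h/(1-e^{-1})$ on $\{k<X\le k+1\}$, and vanish beyond. For large $k$ we have $f_k\in\mathcal E$, and $u_{f_k}-u_{\zeta_h}$ is uniformly bounded and supported in $(k,k+1]$. Therefore
$$f_k\to\zeta_h\ \text{in }L^2(P),\qquad\frac{d\dot F_{f_k}}{dF}\to\frac{d\dot F_{\zeta_h}}{dF}\ \text{boundedly and pointwise}.\tag{8.2}$$

Fix a non-zero $f\in\mathcal E$, with positive and negative parts $f_\pm$. For large $n$ we couple four samples. Independently, each index receives type 1 or type 2 with probability $Pf_+/\sqrt n$ each, and type 0 otherwise.

- An index of type 0 carries one observation, with law proportional to $(1-|f|/\sqrt n)P$.
- An index of type 1 or 2 carries independent observations $Z_i^+$ and $Z_i^-$, with laws proportional to $f_+P$ and $f_-P$.

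The sample labelled $(\epsilon_1,\epsilon_2)\in\{+,-\}^2$ uses $Z_i^{\epsilon_j}$ for the indices of type $j$. The samples $++$ and $--$ are i.i.d. with laws $(1\pm f/\sqrt n)P$, so they are contiguous to $P^n$. The other two are i.i.d. with law $P$. For a statistic $\Theta$ write
$$\nabla\Theta=\Theta^{++}-\Theta^{-+},\qquad\nabla^2\Theta=\Theta^{++}-\Theta^{+-}-\Theta^{-+}+\Theta^{--}.$$

**Lemma 8.1.** Under (2.1),
$$\sqrt n\,\nabla\theta(\widehat F_n)\to2\dot F_f\phi,\qquad n\nabla^2\beta\to2\mathcal B(f,f),\qquad n\nabla^2\widehat S_n(\tau_n)=O_p(1)\,\widehat S_n^{+-}(\tau_n).$$

*Proof.* Let $f$ vanish beyond $t_0$. The four samples agree there. On $(0,t_0]$, all four have $Y\ge ne^{-t_0}/2$ with probability tending to one. Changing one sign changes $Y$ and $N^c$ by $O_p(\sqrt n)$ in total variation, and $\nabla^2Y=\nabla^2N^c=0$.

Now $\log w(x)=\int_{(0,x)}\log(1+1/Y(u+))\,dN^c(u)$, and the $j$-th derivative of $\log(1+1/y)$ is $O(y^{-1-j})$. Hence, uniformly on $(0,\tau_n]$, changing one sign changes $w$ by $O_p(n^{-1/2})w^{+-}$, and $\nabla^2w=O_p(n^{-1})w^{+-}$. The third claim follows, since $\widehat S_n(\tau_n)=(1-\Delta_{[n:n]})w(\tau_n)/n$.

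Define the random measure
$$\mu_n=F+\frac1n\sum_{\text{type }0}\frac{\Delta_i\delta_{X_i}}{\bar G(X_i)}+\frac1{\sqrt n}\sum_{\text{types }1,2}\big(\Delta_i^+\delta_{X_i^+}+\Delta_i^-\delta_{X_i^-}\big).$$
By the bounds on $w$, the measure $O_p(1)\mu_n$ dominates each of the four $\widehat F_n$. It also dominates $\sqrt n$ times their differences, and $n\nabla^2\widehat F_n$. The product rule for differences gives
$$|\sqrt n\,\nabla\theta(\widehat F_n)|+|n\nabla^2\beta|\le O_p(1)\iint|K|\,d\mu_n\,d\mu_n,$$
where the factor $O_p(1)$ does not depend on $K$.

The off-diagonal part of the last integral has mean at most $C_f\iint|K|\,dF\,dF$. Its diagonal part tends to zero by (2.1) and the weak law for $\mathcal W_{1/2}$. Indeed, it consists of at most $n$ terms divided by $n^2$, and $O_p(\sqrt n)$ terms divided by $n$.

The claimed limits are continuous in $K\in L^1(F\otimes F)$. By density and linearity it therefore suffices to take $K=g\otimes g$, with $g$ bounded and of bounded support. By (5.2), Lemma 7.1(a) and contiguity,
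$$\sqrt n(\widehat F_n-F)g=\mathbb G_n\zeta_{Ag}+o_p(1)$$
in all four samples. By the law of large numbers, changing either sign from $-$ to $+$ increases this tight quantity by $P(f\zeta_{Ag})+o_p(1)=\dot F_fg+o_p(1)$. Both limits follow. ∎

**Proposition 8.2.**

(a) Let $\Theta_n=\sqrt n\,\theta(\widehat F_n)-c_n$ be tight. Then $\sigma<\infty$. If $\Theta_n\overset{\mathcal D}\to\Theta$ with $\operatorname{Var}\Theta\le4\sigma^2$, then equality holds and $\Theta_n=\mathbb E\Theta+2\mathbb G_n\zeta_{A\phi}+o_p(1)$.

(b) Let $\Theta_n=n\beta-c_n$ or $\Theta_n=n\theta(\widehat F_n)-c_n$ be tight. Then $\|K'\|<\infty$, and in the second case $\sigma=0$. If $\Theta_n\overset{\mathcal D}\to c+\Psi$, then $\Theta_n=c+\Psi_n+o_p(1)$.

This contains Theorems 2.3(a) and 2.4(a).

*Proof.* Choose $C$ with $\mathbb P(|\Theta_n|>C)\le0.01$ for all $n$. Under any law whose likelihood ratio has second moment at most $3$, this probability is below $0.2$ by the Cauchy–Schwarz inequality.

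(a) If $Pf^2\le1$, the likelihood ratio of the sample $++$ has second moment $(1+Pf^2/n)^n<3$. So $|\nabla\Theta_n|\le2C$ with probability above $1/2$, and Lemma 8.1 gives $|\dot F_f\phi|\le C$. By (8.1) and (8.2), $\sigma\le C$.

Suppose now that $\Theta_n\overset{\mathcal D}\to\Theta\in L^2$. Pass to a subsequence along which $(\Theta_n,\mathbb G_n)$ converges to $(\Theta,\mathbb G)$ in finite-dimensional distributions. By Le Cam's third lemma, the limit of $\Theta_n^{++}$ has the finite mean
$$m(f)=\mathbb E\big(\Theta\,e^{\mathbb Gf-Pf^2/2}\big).$$
Taking expectations in a joint subsequential limit of the coupled statistics gives $m(f)-m(0)=2\dot F_f\phi$.

Replace $f$ by $sf$ and differentiate at $s=0$. This gives $\mathbb E(\Theta\,\mathbb Gf)=2\dot F_f\phi$, and by approximation $\mathbb E(\Theta\,\mathbb G\zeta_{A\phi})=2\sigma^2$. Hence
$$\operatorname{Var}(\Theta-2\mathbb G\zeta_{A\phi})=\operatorname{Var}\Theta-4\sigma^2.$$
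This holds for every subsequential limit, which proves (a).

(b) In the second case, apply (a) to $\Theta_n/\sqrt n\to0$ to get $\sigma=0$. Then $T\phi=\theta S$, so $\theta S(\infty)=0$ and $\alpha=-\theta\widehat S_n(\tau_n)$. Lemmas 6.1 and 8.1 now give $n\nabla^2\alpha\to0$. Thus $\nabla^2\Theta_n\to2\mathcal B(f,f)$ in both cases.

Take a finite-dimensional subspace of $\mathcal E$, with an orthonormal basis $(f_j)$ that diagonalises $\mathcal B$. Let $b_j$ be the eigenvalues. For $s_j\ge0$ with $\sum s_j^2\le1$, put $f=\sum\epsilon_j\sqrt{s_j}f_j$, where the $\epsilon_j$ are independent random signs.

Average over the signs, and let $f'$ be an independent copy of $f$. The likelihood ratio of either sample $++$ or $--$ then has second moment
$$\mathbb E\big(1+P(ff')/n\big)^n\le\prod_j\cosh s_j\le e^{1/2}.$$
So all four statistics are bounded by $C$ with probability above $1/2$. But $\mathcal B(f,f)=\sum b_js_j$ for every choice of signs. Hence $|\sum b_js_j|\le2C$. Optimising separately over the positive and negative $b_j$ gives $\sum b_j^2\le8C^2$.

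Thus $\mathcal B$ extends to a Hilbert–Schmidt form on the closure of $\mathcal E$. By (8.1) and (8.2), $K'$ has the same integrals over bounded rectangles as a kernel in $L^2(\nu\otimes\nu)$. Therefore $\|K'\|<\infty$.

If $\Theta_n$ has a square-integrable limit $\Theta$, the argument in (a) gives $m(f)+m(-f)-2m(0)=2\mathcal B(f,f)$. Differentiating twice along $sf$ gives
$$\mathbb E\big(\Theta\,((\mathbb Gf)^2-Pf^2)\big)=2\mathcal B(f,f).$$
By approximation this holds for $f=\zeta_{h_j}$. Hence $\mathbb E(\Theta\Psi)=2\sum\lambda_j^2=\mathbb E\Psi^2$, and $\operatorname{Var}(\Theta-\Psi)=\operatorname{Var}\Theta-\operatorname{Var}\Psi$. If $\Theta$ has the law of $c+\Psi$, then $\Theta-\Psi=c$ almost surely. Lemma 7.1(c) completes the proof. ∎

## 9 Proofs V: Necessity in the Degenerate Case

Doubling the sample size halves each summand of $D_n$, but leaves the summands of $L_n$ essentially unchanged. We use this to separate the two terms.

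**Proposition 9.1.** Suppose $\|K'\|<\infty$, and put $R_n=D_n-\rho L_n-c$. Let $t_k\to\infty$, $m_k=\lceil e^{t_k}\rceil$ and $0<s_k\le1$. If $s_kR_{n_k}(\tau_{n_k})\to0$ for every $n_k\to\infty$, then
$$\min\{\bar q(t_k),\kappa_{s_k}(t_k)\}\to0,\qquad m_k\,\mathbb E\big([s_kU/m_k]^2;X\le t_k\big)\to0.\tag{9.1}$$

*Proof.* **Step 1: normalisation.** Write $t=t_k$ and $n=C_km_k$, where the integers $C_k\le t_k$ tend to infinity slowly. After passing to a subsequence, one of two cases holds.

*Case I: $\bar q(t_k)$ is bounded away from zero.* Lemma 6.2 applies with $R_n'=Q_n$. It gives $C_ks_kR(t)\to0$ at both sample sizes $n$ and $2n$. For $0\le s\le C_ks_k$, put $\ell=sU\mathbf 1_{\{X\le t\}}/n$, and take $a,r_0$ from (2.3). By Lemma 6.1, $\rho$ and $\omega$ tend to one uniformly on $(0,t]$.

*Case II: $\bar q(t_k)\to0$.* Choose $C_k$ so that $C_k\bar q(t)\to0$, and so that $C_ks_kR\to0$ at the last observation for both sample sizes. With probability tending to one, some observations exceed $t$ and all of these are uncensored. The exterior term then vanishes. Also $\int_t^{\tau_n}q\le\int_t^\infty Yq$, which has mean $ne^{-t}\bar q(t)\to0$. Hence $\omega\to1$ uniformly up to the last observation. Put $\ell=sU/n$, $a=0$ and $r_0=0$.

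In both cases define
$$\Sigma(s)=n\big(|r_0|+P[a]^2+P[\ell]^2\big).$$
It suffices to prove that $\Sigma\to0$ uniformly on $0\le s\le C_ks_k$. The values $s=s_k$ and $s=C_ks_k$ then give (9.1).

By Gronwall's inequality, $r$ depends continuously on $s$. So $\Sigma$ is continuous, and $\Sigma(0)=0$. If uniform convergence fails, then along a subsequence we can choose $s$ with $\Sigma(s)=\varepsilon$, for a fixed $\varepsilon>0$. We derive a contradiction.

**Step 2: separation.** With $y(x)=\mathbb E([\ell]\mid X>x)$, put
$$f_i=\ell(Z_i)+2\int_0^ty\,dM_i^c,\qquad g_i=r_0+a(Z_i)-\int_0^{X_i}[a]\,p\,dx.$$
Let $f_i^0,g_i^0$ be the same expressions with $\ell(Z_i),a(Z_i)$ replaced by $[\ell](Z_i),[a](Z_i)$. The Cauchy–Schwarz inequality gives $|y(x)|\le\sqrt{e^xP[\ell]^2}$ and $\int_0^t|[a]|p\le\sqrt{e^tP[a]^2}$. Since $e^t/n\to0$,
$$\sup|f_i-\ell(Z_i)|+\sup|g_i-a(Z_i)|\to0.\tag{9.2}$$
By (7.1) and the orthogonality of $M_i$ and $M_i^c$,
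$$\operatorname{Var}f_i^0=\operatorname{Var}[\ell],\qquad\mathbb Eg_i^0=r_0,\qquad\operatorname{Var}g_i^0=P[a]^2.\tag{9.3}$$

Put $\Gamma_i=(|\ell-[\ell]|+|a-[a]|)(Z_i)$ and $\Gamma=\sum_{i\le2n}\Gamma_i$. In (5.4) and (7.2), replace $\omega$ by one, using Lemma 6.1(c). The last term of (7.2) is negligible. In Case II, $\int_t^\infty y\,dM^c$ is negligible too, since its variance is at most $2ne^{-t}\bar q(t)$. So for $j=1,2$, a sample of size $jn$ satisfies
$$\frac1j\sum f_i-\sum g_i=sc+o_p(1+\Gamma).$$
Apply this to $Z_1,\dots,Z_{2n}$ and to each of its two halves. Solving the resulting equations gives
$$\sum_{i\le2n}f_i=2sc+o_p(1+\Gamma),\qquad\sum_{i\le2n}g_i=o_p(1+\Gamma).\tag{9.4}$$

**Step 3: $\Gamma$ is tight.** We have $n\mathbb P(\Gamma_1>0)\le\varepsilon$, so $\mathbb P(\Gamma=0)$ is bounded away from zero. By (9.3), $\sum g_i^0$ and $\sum(f_i^0-\mathbb Ef_i^0)$ are tight. Using (9.4) on $\{\Gamma=0\}$ shows that $2n\mathbb Ef_1^0-2sc$ is bounded.

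Let $E$ be the event that exactly one $\Gamma_i$ is positive. On $E$, by (9.4),
$$\Gamma=\Big|\sum(f_i-f_i^0)\Big|+\Big|\sum(g_i-g_i^0)\Big|\le O_p(1)+o_p(\Gamma).$$
So $\Gamma\mathbf 1_E$ is tight. Moreover,
$$\mathbb P(E,\Gamma>u)=2n\,\mathbb P(\Gamma_1>u)\,\mathbb P(\Gamma_1=0)^{2n-1}.$$
Hence $\max_i\Gamma_i$ is tight. The number of positive $\Gamma_i$ is also tight, so $\Gamma$ is tight. The errors in (9.4) are therefore $o_p(1)$.

**Step 4: conclusion.** Both i.i.d. sums in (9.4) are now asymptotically deterministic, and their individual terms tend to zero. Symmetrisation and Lévy's inequality give
$$n\mathbb P(|f_1|>1/2)+n\mathbb P(|g_1|>1/2)\to0.$$
By (9.2), $\mathbb P(\Gamma>0)\to0$. Thus (9.4) also holds for $f_i^0$ and $g_i^0$.

These terms are uniformly bounded and their sums have bounded variance. So the sums have bounded fourth central moments. Being asymptotically deterministic, they have variances tending to zero, and $2nr_0\to0$. By (9.3),
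$$n\big(|r_0|+P[a]^2+\operatorname{Var}[\ell]\big)\to0.$$
Finally, for every $u$,
$$\sqrt n\,P|[\ell]|\le su/\sqrt n+\sqrt{\varepsilon\,\mathbb P(|U|>u)},\qquad s/\sqrt n\le\sqrt{C_k/m_k}\to0.$$
Hence $n(P[\ell])^2\to0$. So $\Sigma(s)\to0$, a contradiction. ∎

**Proof of the converse parts of Theorem 2.4.** We use Proposition 8.2 and Lemma 7.1. Under statement 3 of (b), they give $R_n(\tau_n)\to0$, so (9.1) holds for all $s_k\in(0,1]$. If $n\beta$ is merely tight, they show that $R_n(\tau_n)$ is tight, so (9.1) holds whenever $s_k\to0$. This proves the conditions on $\kappa$.

Next let $u_k\to\infty$ with $z_k=u_k\mathbb P(|U|>u_k)>0$. Choose $m_k=\lceil2u_k/z_k\rceil\le3u_k/z_k$ and $t_k=\log m_k$. Then $\mathbb P(|U|>u_k,X\le t_k)\ge1/m_k$. The second quantity in (9.1) is therefore at least $[s_kz_k/3]^2$, so $s_kz_k\to0$.

Thus $U\in\mathcal W_1$ in case (b), and $u\mathbb P(|U|>u)$ is bounded in case (c). By Lemma 7.3, $D_n(\tau_n)$ tends to $c$ in case (b) and is tight in case (c). Lemma 7.2 gives the conditions on the truncated means. ∎

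**Proof of Corollary 2.5.** If $\phi=0$, then $\alpha=0$. If $\bar q\to0$, then $S(\infty)=0$ and
$$\mathbb P(\Delta_{[n:n]}=0)\le\mathbb P(\tau_n\le\log n-C)+e^C\bar q(\log n-C).$$
This probability therefore tends to zero. So for constant $\phi$ we have $\mathbb P(\alpha=0)\to1$. In both situations Theorem 2.4(b) applies.

Conversely, suppose the limit holds. Proposition 8.2 gives $\sigma=0$, so $\phi=\theta$ a.e. and $\theta S(\infty)=0$. It remains to exclude $\theta\ne0$ together with $\bar q(t_k)\ge\varepsilon$ for some $t_k\to\infty$.

For $n(\widehat\theta_t-\theta)$, formulas (5.3) and (5.4) hold with $L_n+2n\theta S$ in place of $L_n$, and $r(0)$ in place of $r_0$. The proof of Proposition 9.1 is unchanged. With $n=m_k$ and $t=t_k$, its conclusion and (5.4) give
$$\big(L_n(t)+2n\theta S(t)\big)\mathbf 1_{\{t\le\tau_n\}}\to0.\tag{9.5}$$

Put $h_t=\sqrt{S(t)}\,\mathbf 1_{(0,t]}\bar G/S$. Then $\|h_t\|\le1$, and $h_t\to0$ weakly in $L^2(\nu)$ because $S(\infty)=0$. The identity $Tg(t)=S(t)Fg-\sqrt{S(t)}\int h_tAg\,d\nu$ yields
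$$A\psi_t=-\sqrt{S(t)}\,K'h_t,\qquad b(t)=\theta S(t)^2+S(t)\langle K'h_t,h_t\rangle.$$
The operator $K'$ is compact, so $\|A\psi_t\|^2+|b(t)|=o(S(t))$. Since $nS(t)\ge1$, we get $L_n(t)=o_p(nS(t))$ on $\{t\le\tau_n\}$. This event has probability bounded away from zero, which contradicts (9.5). ∎

**Proof of Corollary 2.6.** Here $U\ge0$ and $\mathbb EU=c$, so tightness forces $c<\infty$. Suppose $c<\infty$. Then $\|K'\|\le c$, $b(t)=|Tg(t)|^2$ and $\|A\psi_t\|^2\le c\,b(t)$. Hence $\kappa_s^*(t)\le(s+cs^2)e^tb(t)$, and Lemmas 7.1–7.3 prove both sufficiency claims.

Put $v(t)=\sqrt{e^tb(t)}$. Suppose that the limit holds and $v\not\to0$, or that tightness holds and $v$ is unbounded. Take $t_k$ from Lemma 6.3 and $s_k=\min(1,v(t_k)^{-2})$. In either case Proposition 9.1 gives $\kappa_{s_k}(t_k)\to0$.

By (5.4), $s_kL_n(t_k)\to0$ for $n=C_km_k$, if $C_k\to\infty$ slowly. On the other hand,
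$$L_n(t_k)=-\rho(t_k)\,nb(t_k)+O_p\big(\sqrt{nb(t_k)}\big),$$
where $\rho(t_k)\to1$ and $s_knb(t_k)\to\infty$. This is a contradiction. ∎

## 10 Proofs VI: Necessity in the Non-degenerate Case

The next lemma shows that a statistic close to a sum of individual contributions cannot contain a large pair interaction.

**Lemma 10.1.** Let $K_n$ be kernels, with associated $\widetilde K_n$ and $\Phi_n$. Suppose that, along a sequence $n\to\infty$:

- (a) $\sqrt n\iint K_n\,d\widehat F_n\,d\widehat F_n=\sum_if_n(Z_i)+o_p(1)$ for some functions $f_n$;
- (b) $n^{-3/2}\sum_i|\widetilde K_n(Z_i,Z_i)|\to0$;
- (c) $\sqrt n\sup_{P(B)\le1/n}\mathbb E(\Phi_n;B)\to0$ and $\sqrt n\,\mathbb E\big(\Phi_n\min(1,e^X/n)\big)\to0$.

Then $n^2\,\mathbb P(|\widetilde K_n(Z_1,Z_2)|>n^{3/2})\to0$.

*Proof.* Since $P$ has no atoms, (c) gives $n\mathbb P(\Phi_n>u\sqrt n)\to0$ for every $u>0$. It also gives $\sqrt n\,\mathbb E(\Phi_n;\Phi_n>\sqrt n)\to0$. By Markov's inequality, it therefore suffices to show that $n^2P^2(B_n)\to0$, where
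$$B_n=\big\{(z,z'):|\widetilde K_n(z,z')|>n^{3/2},\ \Phi_n(z)\le\sqrt n,\ \Phi_n(z')\le\sqrt n\big\}.$$
Each section of $B_n$ has probability at most $1/n$. Suppose that $n^2P^2(B_n)\ge\varepsilon$ along a subsequence.

Take an i.i.d. sample $Z_1^-,Z_2^-,Z_3,\dots,Z_n$. Independently, draw $(Z_1^+,Z_2^+)$ from $P^2(\cdot\mid B_n)$. This pair has density at most $n^2/\varepsilon$, and its marginals have density at most $n/\varepsilon$. Form the four samples $(Z_1^\pm,Z_2^\pm,Z_3,\dots,Z_n)$.

After a random permutation, their likelihood ratios are U-statistics of order at most two. By Hoeffding's variance formula, these have bounded second moments. So the samples are contiguous to $P^n$, and (a), (b) and Lemma 6.1(a) hold in each. By (a),
$$\nabla^2\Big(n^{-3/2}\sum_{i,j}\omega(X_i)\omega(X_j)\widetilde K_n(Z_i,Z_j)\Big)\to0.$$

We examine the terms of this sum. The diagonal terms are negligible by (b). The terms pairing $Z_1^\pm$ or $Z_2^\pm$ with an independent observation of law $P$ total $O_p(n^{-1/2})\sum_{j,\pm}\Phi_n(Z_j^\pm)$. This is $o_p(1)$ by the density bound.

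For $i,j\ge3$, compare the weights with those of the sample $Z_3,\dots,Z_n$. Inserting one observation changes some factors of $w(X_i)$ from $1+1/l$ to $1+1/(l+1)$, for distinct $l\ge Y(X_i)$. It may also add one factor, which is at most $1+1/Y(X_i)$. By telescoping, the relative change of $w(X_i)$ is at most $1/Y(X_i)$. Hence these terms contribute at most
$$O_p(n^{-3/2})\sum_{i\ne j,\ i,j\ge3}|\widetilde K_n(Z_i,Z_j)|\min(1,e^{X_i}/n)$$
to the second difference. This is $o_p(1)$ by (c).

Only $2n^{-3/2}\omega(X_1^+)\omega(X_2^+)\widetilde K_n(Z_1^+,Z_2^+)$ remains. It is bounded away from zero in probability, which is a contradiction. ∎

To verify (c) we use the identity
$$\mathbb E\big(\Phi_n\min(n,e^X)\big)=\mathbb E\Phi_n+\int_0^{\log n}e^x\,\mathbb E(\Phi_n;X>x)\,dx.\tag{10.1}$$

**Proof of Theorem 2.3(c).** By Proposition 8.2,
$$\sqrt n(\theta(\widehat F_n)-\theta)=2\mathbb G_n\zeta_{A\phi}+o_p(1).\tag{10.2}$$
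Let $v,\bar v$ be as in Lemma 6.3, with $g=\phi$.

*Suppose Condition 2.1(iii) holds.* Then $\sqrt n\beta\to0$. By (7.6) and (10.2), $R_n=\sqrt n\rho\,T\phi$ satisfies $R_n(\tau_n)\to0$. If $v\not\to0$, take $t_k$ from Lemma 6.3. Lemma 6.2(b), with $R_n'(t)=-\sqrt n\mathcal M_t\phi$, gives $R_n(t_k)\to0$ for $n=C_k\lceil e^{t_k}\rceil$. This is impossible, since $\rho(t_k)\to1$ and $\sqrt n|T\phi(t_k)|\to\infty$. So (ii) holds.

*Suppose $\Phi\in\mathcal W_2$.* Then $\mathbb E(\Phi;B)=o(\sqrt{P(B)})$. This gives (ii), because $|T\phi(t)|\le\mathbb E(\Phi;X>t)$. By (10.1) and (10.2), Lemma 10.1 applies to $K$ and gives (iii).

*Suppose $K\ge0$.* Then
$$\Phi(Z)=\Delta A\phi(X)/\bar G(X)+\Delta e^{X/2}v(X).$$
If $v\to0$, then $\Phi\in\mathcal W_2$ and we are done. Assume that $v\not\to0$. We will show that the kernel mass beyond a suitable time causes a deficit too large for (2.4).

Take $t_k$ and $\varepsilon$ from Lemma 6.3. Take $C_k$ from Lemma 6.2, applied to
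$$R_n(t)=\sqrt n(\widehat\theta_t-\theta-2\mathcal M_t\phi),\qquad R_n'(t)=2\sqrt n\mathcal M_t\phi.$$
Put $n_k^*=C_k\lceil e^{t_k}\rceil$. Along any sample sizes $n=n_k\to\infty$ with $n_k\le n_k^*$,
$$\widehat\theta_{t_k}-\theta=O_p(n^{-1/2}).\tag{10.3}$$

Let $K_k=K\mathbf 1_{(0,t_k]^2}$ and $l_k=C_k^{1/4}\bar v(t_k)$. The formula for $\Phi$ gives
$$\mathbb E(\Phi;B,X\le t_k)\le\big(\sigma+2\bar v(t_k)\big)\sqrt{P(B)}.$$
With (10.1) and (10.3), this shows that Lemma 10.1 applies to $K_k/l_k$ along every such sequence $n_k$. Consequently, $n^2\mathbb P(\widetilde K_k>l_kn^{3/2})$ is bounded uniformly in $k$ and $n\le n_k^*$. At $n=n_k^*$ it tends to zero.

Now fix $n=n_k^*$ and $t=t_k$. Obtain $K^{(1)}$ from $K_k$ by setting to zero the off-diagonal values that exceed $l_kn^{3/2}\bar G(x)\bar G(y)$. Let $\theta^{(1)},\phi^{(1)},\beta^{(1)}$ be the corresponding quantities. The tail bound just proved gives $\|K^{(1)}\|^2=O(l_k^2n)$. It also shows that, with probability tending to one,
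$$\widehat\theta_t=\theta^{(1)}+2(\widehat F_n-F)\phi^{(1)}+\beta^{(1)}.\tag{10.4}$$

For $x\le t$ we have $\bar b(x)\le T\phi(x)\le\bar v(t)e^{-x/2}$. Lemma 7.4 therefore gives $\sqrt n\beta^{(1)}=O_p(l_k)$. Since $\sqrt n\,T\phi(t)\ge\varepsilon C_k^{1/4}l_k$, we obtain $\beta^{(1)}=o_p(T\phi(t))$.

Put $h=\phi\mathbf 1_{(0,t]}-\phi^{(1)}$. Then $0\le h\le\phi\mathbf 1_{(0,t]}$ and $\theta^{(1)}=\theta-T\phi(t)-Fh$. By (5.2),
$$(\widehat F_n-F)(\phi\mathbf 1_{(0,t]})=\mathcal M_t\phi-(\rho(t)-1)T\phi(t)=o_p(T\phi(t)).$$
Moreover, $\|h\|^2\le\int h\phi\,d\nu\le\sigma\|h\|+\bar v(t)e^{t/2}Fh$. Hence
$$(\widehat F_n-F)h=O_p\Big(\frac{\|h\|}{\sqrt n}\Big)=O_p\Big(\frac\sigma{\sqrt n}+\sqrt{\frac{T\phi(t)\,Fh}{\varepsilon C_k}}\Big)=o_p\big(T\phi(t)+Fh\big).$$
Substituting in (10.4) gives
$$\widehat\theta_t-\theta=-(1+o_p(1))\big(T\phi(t)+Fh\big).$$
Since $\sqrt n\,T\phi(t)\to\infty$, this contradicts (10.3). ∎

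## Appendix A: Proof of (3.1) and (3.2)

Let $g(x)\in L^2(0,1)$ be the function $u\mapsto\mathbf 1_{\{F(x)\le u\}}-u$, and let $\iota(u)=u$. Then $Fg=0$, and
$$Ag(x)(u)=\mathbf 1_{\{F(x)\le u\}}\frac{1-u}{S(x)},\qquad|Ag(x)|^2=\frac{S(x)}3,\qquad\frac{Tg(t)}{S(t)}\to-\iota.$$
By (5.2),
$$\theta(\widehat F_n)=\big|\mathcal M_{\tau_n}g+\widehat S_n(\tau_n)(\iota+o_p(1))\big|^2.\tag{A.1}$$

Since $p$ is constant, the indicators $\epsilon_j$ of the $j$-th largest observations are independent Bernoulli$(p)$ variables, independent of the times. Moreover, $\widehat S_n(\tau_n)=\prod_{j\le n}(1-\epsilon_j/j)$. The series $\sum_{j\ge2}(\log(1-\epsilon_j/j)+p/j)$ has summable means and variances, so it converges almost surely. Hence $\eta$ exists, it vanishes exactly when $\epsilon_1=1$, and $n^p\widehat S_n(\tau_n)\overset{\mathcal D}\to\eta$.

If $\gamma>1$, then $p<1/2$, and Lemma 6.1 gives
$$|\mathcal M_{\tau_n}g|^2=O_p\Big(\frac1n\int_0^{\log n}e^{(1-3p)x}dx\Big)=o_p(n^{-2p}).$$
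Since $|\iota|^2=1/3$, (A.1) yields (3.2).

If $\gamma=1$, then $\|Ag\|<\infty$. The proof of Lemma 7.1(a) applies to Hilbert-valued functions. By the central limit theorem in $L^2(0,1)$, $\sqrt n\mathcal M_{\tau_n}g$ converges to a centred Gaussian process with covariance
$$(1-u)(1-u')\int_0^{\min(u,u')}(1-z)^{-3}dz.$$
This is the Gaussian process in (3.1).

It remains to check independence. For fixed $t$ and $m$, the variables $\mathcal M_tg$ and $(\epsilon_1,\dots,\epsilon_m)$ are independent given the event $\{Y(t+)\ge m\}$, whose probability tends to one. Let first $n\to\infty$ and then $t,m\to\infty$. In this limit $\sqrt n\mathcal M_tg$ approximates $\sqrt n\mathcal M_{\tau_n}g$ in probability, and $\sqrt m\prod_{j\le m}(1-\epsilon_j/j)$ approximates $\sqrt n\widehat S_n(\tau_n)$. The two limits are therefore independent, and (A.1) yields (3.1). ∎
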